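\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\row}{\operatorname{row}}

\begin{document}
\title{A log-concavity dichotomy for the stability of\\ high-dimensional nonlinear filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For signals made of $N$ independent copies of an ergodic Markov chain, it is shown under mild regularity conditions that log-concavity of the chain is necessary and sufficient for the filter to forget its initial condition in subexponential time under all log-concave observation models. If the chain is log-concave, the information per copy which the filter retains after $k$ steps is at most $C/k$, with $C$ independent of $N$. If it is not, there are linear-Gaussian observations, with a sparse, well-conditioned design determined by past data, under which the correctly specified filter retains information of order $N$ for a time exponential in $N$. Examples of the second case include contractive scalar autoregressions with an arbitrarily weak nonlinearity and linear autoregressions with Student noise. The bound in the first case extends to dependent coordinates and nonergodic signals.
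\end{abstract}

\section{Introduction}

\subsection{Setting}

Let the \emph{signal} $(X_k)_{k\in\mathbb{N}_0}$ be a Markov chain on $\R^p$ with transition kernel $P$. Suppose that, given the signal and $Y_{0:k-1}$, the \emph{observation} $Y_k$ has density $y\mapsto g_k(X_k,Y_{0:k-1},y)$ with respect to some $\sigma$-finite measure. Dependence on $Y_{0:k-1}$ allows covariates or sensor settings to be determined by the data seen so far. We call the observation model \emph{log-concave} if $x\mapsto g_k(x,y_{0:k})$ is always log-concave. The simplest instance is the \emph{linear-Gaussian} model
\begin{equation}
Y_k=H_kX_k+Z_k,\qquad H_k=H_k(Y_{0:k-1}),\label{eq:lg}
\end{equation}
where the $Z_k$ are standard normal vectors, independent of each other and of the signal.

The \emph{filter} is $\pi_k\coloneqq\Pb(X_k\in\cdot\,|\,Y_{0:k})$. Write $\pi_{s,k}(x,\cdot)$ for the filter at time $s+k$ when it is restarted from the point $x$ at time $s$, so that $\pi_{s,k}(X_s,\cdot)=\Pb(X_{s+k}\in\cdot\,|\,X_s,Y_{0:s+k})$. Forgetting will be measured in relative entropy and total variation:
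\begin{equation}
I_{s,k}\coloneqq\E\,D\big(\pi_{s,k}(X_s,\cdot)\,\|\,\pi_{s+k}\big),\qquad
\beta_{s,k}\coloneqq\E\,\|\pi_{s,k}(X_s,\cdot)-\pi_{s+k}\|_{\mathrm{tv}}.
\end{equation}
Thus $I_{s,k}$ is the mutual information between $X_s$ and $X_{s+k}$ given $Y_{0:s+k}$. Since $Y_{s+k+1}$ is independent of $X_s$ given $(X_{s+k+1},Y_{0:s+k})$, the chain rule and the data processing inequality give
\begin{equation}
I_{s,k+1}\le\E\,D\big(\pi_{s,k}(X_s,\cdot)P\,\|\,\pi_{s+k}P\big)\le I_{s,k}.\label{eq:mono}
\end{equation}

For a fixed hidden Markov model, ergodicity of the signal and nondegeneracy of the observations imply filter stability in great generality \cite{vH09,TvH14}. These results do not say how the time needed to forget grows with the dimension. Dimension-free estimates are known for weakly interacting spatial models \cite{RvH15a}, and under convexity hypotheses. Whiteley \cite{Whiteley} proved dimension-free Wasserstein contraction for diffusions with affine drift and constant diffusion coefficient, for all log-concave likelihoods and all data. Stannat \cite{Stannat} treated linear observations of certain diffusions with nonlinear drift, assuming convexity of an associated potential. For recent quantitative results on linear models see \cite{NP26}.

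In the opposite direction, Rebeschini and van Handel \cite{RvH15b} exhibited an infinite system of independent spins whose filter is unstable. Their observations are noisy products of spins, and so have a sign symmetry and are far from linear. Long-range conditional dependence in hidden Markov networks has also been connected with error correction \cite{ZG25}.

It is natural to ask whether the hypothesis on the signal in \cite{Whiteley} is only a requirement of the proof. One might expect, for instance, that independent, contractive and nearly linear coordinates, observed linearly in Gaussian noise, must have a filter which forgets quickly in every dimension. Our main result, theorem \ref{thm:main}, shows that this is false, and identifies the dividing line. Log-concave chains forget in time at most linear in the number of copies, under every log-concave observation model. Every other chain satisfying our standing assumptions has exponentially long memory under some model of the form (\ref{eq:lg}).

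\subsection{Outline of the approach}

The lower bound turns any failure of log-concavity into a supply of hidden bits. Suitable linear observations of a fixed number of copies produce, with a small but fixed probability, a conditional law with two well separated modes of nearly equal weight. The data show when this has happened. Later linear observations can then measure parities of these bits while revealing little else. Each bit is soon erased by the mixing of the signal, but parity measurements pass an encoded message from one generation of bits to the next. The message must be protected both from errors, which would make the filter forget it, and from leaks, which would let the filter learn it from the data.

These two requirements are dual, and are met together by the asymptotically good quantum low-density parity-check codes of Panteleev and Kalachev \cite{PK22} and Leverrier and Z\'emor \cite{LZ22}. We use these only as pairs of binary matrices. Several ideas in this part of the proof come from quantum fault tolerance: repeated parity measurement in space-time \cite{DKLP02,BDPS16}, the cluster counting of \cite{KP13,Got14}, and the correspondence between leakage and phase errors \cite{LRR14}. What is new is the realization of such a memory by linear observations of an arbitrary non-log-concave chain.

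The upper bound is short. It combines the displacement convexity of entropy \cite{McCann97} with the shifted composition argument of Altschuler and Chewi \cite{AC23}. The rates are analogous to those found for the proximal sampler in \cite{CCSW22}.

\subsection{Notation and conventions}

The Euclidean norm is $\|\cdot\|$, relative entropy is $D(\cdot\|\cdot)$, and $W_2$ is the quadratic Wasserstein distance. Total variation distance takes values in $[0,1]$. The standard normal density, in any dimension, is $\varphi$. Log-concave functions may vanish, and we use freely the fact that their marginals are log-concave \cite{Prekopa73}. A measure and its Lebesgue density are denoted by the same symbol. Binary vectors are added modulo $2$, the weight of such a vector is its number of ones, and $\row\sA$ is the row space of a binary matrix $\sA$.

\section{Memory of the filter for a signal with independent components}

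\subsection{Main result}

Let $(\zeta_k)_{k\in\mathbb{N}_0}$ be a stationary Markov chain on $\R^d$ with transition density $\rho(x,z)$ and invariant law $\mu$. Throughout this section the signal consists of $N$ independent copies of $\zeta$, so $p=Nd$. We call $\zeta$ \emph{log-concave} if the density of $(\zeta_0,\ldots,\zeta_m)$ is log-concave for every $m$.

\begin{assumption}\label{a:reg}
The function $\rho$ is bounded, continuous and strictly positive, and $v\coloneqq\operatorname{tr}\operatorname{Cov}(\mu)<\infty$.
\end{assumption}

\begin{assumption}\label{a:kl}
There is $L<\infty$ such that $D(\rho(x,\cdot)\|\rho(x',\cdot))\le\frac L2\|x-x'\|^2$ for all $x,x'$.
\end{assumption}

\begin{assumption}\label{a:corr}
For infinitely many $r$, $\E[\zeta_r|\zeta_0]$ is not almost surely constant.
\end{assumption}

Define the \emph{memory time} $T_N$ to be the supremum of those $k$ for which $\beta_{s,k}\ge1/4$ for some $s$ and some log-concave observation model.

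\begin{thm}\label{thm:main}
Let assumptions \ref{a:reg}--\ref{a:corr} hold.

1) If $\zeta$ is log-concave, then for every $N$ and every log-concave observation model,
\[
\frac{I_{s,k}}{N}\le\frac{4Lv}{k+1},\qquad\forall s\ge0,\ k\ge1.
\]
In particular $T_N\le32LvN$.

2) If $\zeta$ is not log-concave, there are constants $c,C>0$ and integers $s,\tau\ge1$, depending only on $\zeta$, with the following property. For all large $N$ there is a linear-Gaussian model (\ref{eq:lg}), in which every $H_k$ has at most $C$ nonzero entries in each row and column and all eigenvalues of $H_k^TH_k$ lie in $[c,C]$, such that
\[
\frac{I_{s,k}}{N}\ge c,\qquad\forall\,1\le k\le e^{cN}.
\]
When such a $k$ is a multiple of $\tau$, also $\beta_{s,k}\ge1-e^{-cN}$. In particular $T_N\ge e^{cN}-\tau$.
\end{thm}

In part 2) the data are generated by the model, and the likelihoods are strongly log-concave uniformly in time and dimension. The result also rules out Wasserstein contraction of the kind proved in \cite{Whiteley}.

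\begin{cor}\label{cor:w}
In case 2) there is $c'>0$ such that, for all large $N$ and each $1\le k\le e^{c'N}$, one can find deterministic matrices obeying the same bounds, a data sequence, and points $x\ne x'$ for which
\[
W_2(\pi_{s,k}(x,\cdot),\pi_{s,k}(x',\cdot))\ge c'\|x-x'\|.
\]
\end{cor}

\subsection{Proof of theorem \ref{thm:main}}

Relative entropy is additive over independent copies, so $P$ satisfies assumption \ref{a:kl} with the same $L$. The mean square error of the filter is at most $Nv$. The bound on $I_{s,k}$ in part 1) is therefore a special case of theorem \ref{thm:lc}, which is proved independently in section \ref{sec:lc}. The bound on $T_N$ follows from Pinsker's inequality, $\beta_{s,k}^2\le I_{s,k}/2$.

For part 2) we need the following published result.

\begin{lem}[\cite{PK22}, {\cite[Thm. 2]{LZ22}}]\label{lem:codes}
There are $w\in\mathbb{N}$, $\delta>0$ and an increasing sequence of lengths $n$, with bounded ratios between consecutive terms, for each of which there are binary matrices $\sA,\sB$ with $n$ columns such that:

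1) $\sA\sB^T=0$, there are no zero rows, and every row and column has weight at most $w$;

2) $\dim\ker\sA-\dim\row\sB\ge\delta n$;

3) every vector of weight less than $\delta n$ in $\ker\sA$ lies in $\row\sB$, and likewise with $\sA,\sB$ interchanged.
\end{lem}

The lengths in \cite{LZ22} are a constant multiple of $|\mathrm{PSL}_2(q^i)|$ with $q$ fixed, whence the bounded ratios. Each matrix has at most $wn$ rows. Put $w_*\coloneqq(w+2)^2$.

The rest of the proof is organized as follows.
\begin{enumerate}
\item Proposition \ref{prop:bit} in section \ref{sec:bit} prepares a nearly unbiased hidden bit, which can be read linearly at two later times. Only here is the failure of log-concavity used.
\item Lemma \ref{lem:clean} in section \ref{sec:reuse} shows that the copies can be reused indefinitely and that, after conditioning on extra information, most of the bits are exactly independent and uniform.
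\item Section \ref{sec:parity} defines the observation model. Lemmas \ref{lem:parity} and \ref{lem:faults} show that it measures parities exactly and reveals nothing else, apart from a sparse set of faults.
\item Section \ref{sec:store} uses lemma \ref{lem:codes} to construct a test which distinguishes the law of $(X_s,X_{s+k},Y_{0:s+k})$ from the law under which the two states are conditionally independent.
\end{enumerate}

\subsection{Preparing a hidden bit}\label{sec:bit}

\begin{prop}\label{prop:bit}
Suppose that $\zeta$ is not log-concave, and let $\epsilon\in(0,1/8]$. There are integers $n_0$ and $m<t_1<t_2$, matrices $G_0,\ldots,G_m$, linear functionals $R_1,R_2$ on $\R^{n_0d}$ and an open ball $E$ with the following property. Let $(\bar X_t)$ consist of $n_0$ independent copies of $\zeta$, let $S\coloneqq(G_t\bar X_t+Z_t)_{0\le t\le m}$ with independent standard normal $Z_t$, and set
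\[
B_b\coloneqq\big\{|R_i(\bar X_{t_i})-(2b-1)|\le\epsilon\text{ for }i=1,2\big\},\qquad b\in\{0,1\}.
\]
Then $\Pb(B_b\,|\,S=y)\ge\frac12-\epsilon$ for all $y\in E$ and both $b$.
\end{prop}

\begin{proof}
By dominated convergence the conditional law of $\bar X$ given $S=y$ is continuous in $y$ in total variation. It is therefore enough to obtain strict inequalities at one point $y^*$. In other words, we must reweight the law of $\bar X$ by a function of the form
\begin{equation}
\exp\Big(-\frac12\sum_{t=0}^m\|y_t^*-G_t\bar X_t\|^2\Big)\label{eq:weight}
\end{equation}
so that each $B_b$ has probability greater than $\frac12-\epsilon$.

\emph{A symmetric double well.} Choose $m$ such that the density $f$ of $(\zeta_0,\ldots,\zeta_m)$ is not log-concave. By assumption \ref{a:reg}, $\mu$ and $f$ are bounded, continuous and positive. So midpoint concavity fails: $f(a+u)f(a-u)>f(a)^2$ for some $a,u\in\R^{(m+1)d}$. Fix this $a$. For small enough $\lambda>0$ the even function
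\[
F(u)\coloneqq\log f(a+u)+\log f(a-u)-\lambda\|u\|^2
\]
attains its maximum at some $u^\circ\ne0$. Let $\ell(u)$ be a coordinate of $u$ with $\ell(u^\circ)\ne0$, and let $t_0\le m$ be the time to which that coordinate belongs.

For $\alpha<\lambda$ put $F_\alpha\coloneqq F+\alpha\ell^2$ and $\Phi(\alpha)\coloneqq\max F_\alpha$. The function $\Phi$ is convex, and $\ell(u)^2$ is a subgradient of $\Phi$ at $\alpha$ whenever $u$ maximizes $F_\alpha$. Fix $\alpha\in(0,\lambda)$ at which $\Phi$ is differentiable. Then $\Phi'(\alpha)\ge\ell(u^\circ)^2>0$, and the linear functional $\sigma\coloneqq\ell/\sqrt{\Phi'(\alpha)}$ equals $\pm1$ at every maximizer of $F_\alpha$.

\emph{Two distinguishable states.} By assumption \ref{a:corr} choose $r_2>r_1>m$ such that the functions $M_i(x)\coloneqq\E[\zeta_{r_i}|\zeta_0=x]$, $i=1,2$, are nonconstant on the set of full measure where both expectations exist. Some pair of points in this set is separated by both functions. Indeed, if $x,x'$ are separated by $M_1$ but not by $M_2$, take $x''$ with $M_2(x'')\ne M_2(x)$ and pair it with whichever of $x,x'$ has a different value of $M_1$. Write the pair as $z\pm z'$, choose vectors $e_i$ with
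\[
\langle e_i,M_i(z+z')-M_i(z-z')\rangle=1,
\]
and put $t_i\coloneqq t_0+r_i$.

Take $n_0=2n+2n'$ copies of $\zeta$, named $U^{l,\pm}$ for $l\le n$ and $V^{l,\pm}$ for $l\le n'$, and define
\[
R_i(\bar X_{t_i})\coloneqq\frac1{n'}\sum_{l=1}^{n'}\langle e_i,V_{t_i}^{l,+}-V_{t_i}^{l,-}\rangle.
\]
By the law of large numbers we may fix $n'$ so large that, for both $b$, the event $B_b$ has probability greater than $1-\epsilon$ given
\begin{equation}
V_{t_0}^{l,\pm}=z\pm(2b-1)z',\qquad l\le n'.\label{eq:states}
\end{equation}

\emph{Tying the copies together.} Let $u\coloneqq(U_{0:m}^{1,+}-U_{0:m}^{1,-})/2$, and let $u'$ be the vector which lists
\[
\tfrac12(U_{0:m}^{1,+}+U_{0:m}^{1,-})-a,\qquad U_{0:m}^{l,\pm}-(a\pm u)\quad(2\le l\le n),\qquad V_{t_0}^{l,\pm}-(z\pm\sigma(u)z')\quad(l\le n').
\]
The map from $(U_{0:m},V_{t_0})$ to $(u,u')$ is an affine bijection, and each coordinate of $(u,u')$ involves the state at only one time. Hence for $\Theta>0$ the weight
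\[
\exp\big\{-n(\lambda\|u\|^2-\alpha\ell(u)^2)-\Theta\|u'\|^2\big\}
\]
has the form (\ref{eq:weight}).

Before reweighting, $(u,u')$ has a bounded continuous density. Rescale $u'$ by $\sqrt\Theta$ and let $\Theta\to\infty$. By dominated convergence, the reweighted law of $(u,u')$ converges weakly to the law under which $u'=0$ and $u$ has density proportional to
\[
e^{nF_\alpha(u)}\,\big\{\mu(z+\sigma(u)z')\,\mu(z-\sigma(u)z')\big\}^{n'}.
\]
This density is even, and its second factor is bounded, continuous, positive and independent of $n$. As $n\to\infty$ it concentrates on the maximizers of $F_\alpha$, so $\sigma(u)$ converges in law to a uniform sign. Consequently the law of $V_{t_0}$ converges weakly to the equal mixture of the two configurations (\ref{eq:states}).

The weight does not involve $V$ after time $t_0$, so from then on these copies evolve with their original kernel. The probability of $B_b$ given $V_{t_0}$ is continuous in $V_{t_0}$, by Scheff\'e's lemma. Thus in the limit each $B_b$ has probability at least $\frac12(1-\epsilon)>\frac12-\epsilon$. It remains to take $n$, and then $\Theta$, large enough.
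\end{proof}

We call $S$ the \emph{screening} observations and write $q\coloneqq\Pb(S\in E)>0$ and $\tau\coloneqq t_2-t_1$.

\subsection{Reusing the copies}\label{sec:reuse}

Group the copies of $\zeta$ into \emph{units} of $n_0$ copies, and the units into $\Lambda$ \emph{batches} of $n_2$ units. The integers $\Lambda$ and $n_2$ will be chosen later, and some copies may be left over.

\emph{Round} $j\ge1$ occupies the times $(j-1)\tau+\{0,\ldots,t_2\}$ and uses batch $j$ modulo $\Lambda$. A \emph{slot} is a unit during one of its rounds. In every slot we make the screening observations, shifted in time by $(j-1)\tau$, and we call the slot \emph{accepted} if they fall in $E$. The two \emph{readings} of a slot in round $j$ are the values of $R_1$ at time
\[
s_j\coloneqq(j-1)\tau+t_1
\]
and of $R_2$ at time $s_{j+1}$. Its \emph{bit} is $1$ if the first reading is positive and $0$ otherwise. Acceptance is known strictly before time $s_j$, whereas the readings and the bit are not observed.

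At every time $k$ we also make a \emph{background} observation of $hX_k$ in standard Gaussian noise, for a constant $h>0$. The \emph{record} of a slot consists of the path of its unit during the round, together with that unit's screening and background observations during the round.

\begin{lem}\label{lem:clean}
One can choose $\Lambda$ and $h$, independently of $n_2$, so that over any finite time horizon some slots can be marked as \emph{clean}, on an enlarged probability space, in such a way that:

1) different units, with their marks, are independent; a clean slot is accepted and its record lies in $B_0\cup B_1$; and each slot is clean with probability at least $(1-3\epsilon)q$;

2) given a $\sigma$-algebra $\mathcal F_0$, which contains all screening and background observations, all marks and the records of all slots which are not clean, the records of the clean slots are independent and each has a uniformly distributed bit.
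\end{lem}

\begin{proof}
We treat each unit separately, by splitting in the manner of \cite{Num78}. Let $\bar\mu$ be its invariant law, $\bar\rho_g$ its $g$-step transition density, and $\eta\coloneqq q\epsilon/10$. Consecutive slots of the unit are separated by a gap of $g=\Lambda\tau-t_2$ steps.

Since $\bar\rho_1>0$, we have $\|\bar\rho_g(x,\cdot)-\bar\mu\|_{\mathrm{tv}}\to0$ as $g\to\infty$ for $\bar\mu$-almost every $x$ \cite[Thm. 4]{RR04}. By Egorov's theorem the convergence is uniform on a compact set $\mathcal C$ with $\bar\mu(\mathcal C)\ge1-\eta/2$. Moreover
\[
|\bar\rho_{g}(x,z)-\bar\mu(z)|\le\|\bar\rho_{g-1}(x,\cdot)-\bar\mu\|_{\mathrm{tv}}\sup\bar\rho_1,
\]
and the density $\bar\mu$ is bounded below on $\mathcal C$. So we may fix $\Lambda$ such that $\bar\rho_g(x,z)\ge(1-\eta/3)\bar\mu(z)$ for $x,z\in\mathcal C$.

Now discard the paths which leave a ball $\mathcal D$ strictly inside the gap. This lowers $\bar\rho_g(x,z)$ by at most $\sup\bar\rho_1$ times the probability of leaving. By Dini's theorem that probability tends to zero uniformly over $x\in\mathcal C$ as $\mathcal D$ increases to the whole space. Fix $\mathcal D$ so that the remaining density is at least $(1-2\eta/3)\bar\mu(z)$ on $\mathcal C\times\mathcal C$. The function $y\mapsto\inf_{x\in\mathcal D}\varphi(y-hx)$ has mass tending to $1$ as $h\to0$. Hence for small $h$ there is a probability density $\nu$ such that, starting from $x\in\mathcal C$, the joint density of the background observations $y'$ inside the gap and of the state $z\in\mathcal C$ at its end is at least $(1-\eta)\nu(y')\bar\mu(z)$.

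Let $Q$ be the law of one record, and $\mathcal G$ the set of records whose first and last states lie in $\mathcal C$. Then $Q(\mathcal G)\ge1-\eta$. Take a finite run of consecutive slots which covers the horizon and has a spare slot at each end, extending the unit to negative times if necessary. The records $\omega_i$ and the gap observations $y_i'$ have joint law
\[
\prod_iQ(\mathrm d\omega_i)\prod_ir(\omega_i,y_i',\omega_{i+1})\,\mathrm dy_i',\qquad
r\ge r_0\coloneqq(1-\eta)\mathbf 1_{\mathcal G}(\omega_i)\,\nu(y_i')\,\mathbf 1_{\mathcal G}(\omega_{i+1}).
\]
Conditionally on all these variables, \emph{cut} each gap independently with probability $r_0/r$. A gap is cut with probability $(1-\eta)Q(\mathcal G)^2\ge1-3\eta$. Call a slot \emph{free} if both adjacent gaps are cut, which has probability at least $1-6\eta$. Since $r_0$ factorizes, the free records are independent with law $Q(\cdot|\mathcal G)$, given the cuts, the gap observations and all the other records.

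Let $o$ denote the observations contained in a record, and define
\[
Q_b(\mathrm do)\coloneqq Q\big(B_b\cap\mathcal G\cap\{S\in E\}\cap\{o\in\mathrm do\}\big).
\]
If $h$ were zero and $\mathcal G$ were omitted, the measure $Q_0\wedge Q_1$ would have mass at least $q(\frac12-\epsilon)$ by proposition \ref{prop:bit}. Imposing $\mathcal G$ costs at most $\eta$. So does passing to a small enough $h>0$, since $Q$ is continuous in $h$ in total variation.

Mark a free, accepted slot with record in $B_b$ as clean with probability $\mathrm d(Q_0\wedge Q_1)/\mathrm dQ_b$, evaluated at $o$. Given that the slot is clean, and given $o$, its bit is uniform. A slot is clean with probability at least
\[
(1-6\eta)\{q(1-2\epsilon)-4\eta\}\ge q(1-3\epsilon).
\]
Let $\mathcal F_0$ be generated by the cuts and the variables listed in 2), including the background observations of leftover copies.
\end{proof}

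\subsection{Observing parities}\label{sec:parity}

\begin{lem}\label{lem:parity}
For each $\theta\in(0,1)$ there are $M\in\mathbb N$, $\Gamma>0$ and $\epsilon_0>0$ such that the following holds for each $1\le i\le w+2$. Let $b_1,\ldots,b_i$ be fixed bits with parity $\varpi$, and let $b_1',\ldots,b_M'$ be independent uniform bits. Let $r_l$ and $r_l'$ be random variables within $\epsilon_0$ of $2b_l-1$ and $2b_l'-1$ respectively, and let $Z$ be standard normal and independent of all of these. Then the density of
\begin{equation}
\frac\Gamma2\Big(\sum_{l=1}^ir_l+2\sum_{l=1}^Mr_l'\Big)+Z\label{eq:check}
\end{equation}
is at least $(1-\theta)\nu_\varpi$, where $\nu_0,\nu_1$ are probability densities with disjoint supports, depending only on $i$ and $\theta$.
\end{lem}

\begin{proof}
Write $\sum_lb_l=\varpi+2g$ as integers, so $0\le g\le w+2$. Up to the additive constant $-\Gamma(i/2+M)$, the variable (\ref{eq:check}) equals
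\[
\Gamma\{\varpi+2(g+B)\}+e+Z,
\]
where $B$ is binomial $(M,\frac12)$ and $|e|\le e_0\coloneqq\Gamma(w+2+2M)\epsilon_0/2$. Put
\[
a(l)\coloneqq\min_{0\le g\le w+2}\Pb(g+B=l),\qquad
\varphi_0(z)\coloneqq\mathbf 1_{\{|z|\le\Gamma/4\}}\inf_{|e|\le e_0}\varphi(z-e).
\]
The density in question is at least $\sum_la(l)\varphi_0(\cdot-\Gamma(\varpi+2l))$. These two functions, for $\varpi=0,1$, have disjoint supports and equal mass. That mass exceeds $1-\theta$ if we take $M$ and $\Gamma$ large, and then $\epsilon_0$ small.
\end{proof}

We can now complete the definition of the observation model. Fix matrices $\sA,\sB$ of length $n$ from lemma \ref{lem:codes}, and set
\[
n_1\coloneqq(1+w)(1+M)n,\qquad n_2\coloneqq\lceil2n_1/q\rceil.
\]
At the start of each round, include $n_2$ zero rows in the design. The ranks of the resulting pure noise observations give a uniformly random ordering of the slots of that round. List the accepted slots in this order, followed by the others, and assign \emph{roles} to slots from the top of the list. The roles in round $j$ are as follows.
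\begin{itemize}
\item There are $n$ \emph{data} slots, whose bits form the vector $\xi_j$.
\item For $j\ge2$ there is one \emph{gauge} slot for each row of $\sB$. Their bits form the vector $\gamma_j$.
\item For $j\ge2$ there are $M$ \emph{mask} slots for each of the checks defined next.
\end{itemize}
The \emph{checks} of round $j\ge2$ are the coordinates of the two binary vectors
\begin{equation}
\sigma_j\coloneqq\sA\xi_j,\qquad\chi_j\coloneqq\xi_j+\xi_{j-1}+\sB^T\gamma_j.\label{eq:checks}
\end{equation}
There are at most $n_1$ roles in a round. Each check is the parity of at most $w+2$ data and gauge bits, which we call its \emph{inputs}. Each such bit is an input to between $1$ and $w+2$ checks.

At time $s_j$ we observe (\ref{eq:check}) for every check of round $j$, with $r_l$ the readings of its inputs and $r_l'$ the readings of its masks. We use the second readings for $\xi_{j-1}$ and the first readings for all other bits. All of these are linear functions of $X_{s_j}$. The \emph{decoded} value of a check is $1$ if its observation lies in the support of $\nu_1$, and $0$ otherwise. The decoded vectors are written $\hat\sigma_j,\hat\chi_j$.

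The screening, background, ordering and check observations together form a model of type (\ref{eq:lg}), since roles are assigned before time $s_j$. The entries of $H_k$, and the numbers of nonzero entries in each row and column, are bounded independently of $n$ and $k$. So $\|H_k\|$ is bounded, while the background observations make every eigenvalue of $H_k^TH_k$ at least $h^2$.

\begin{lem}\label{lem:faults}
For every $\vartheta\in(0,1)$ one can choose $\theta$ and $\epsilon$, independently of $n$, so that the following holds for every $K\ge2$. On an enlarged probability space, some checks of rounds $2,\ldots,K$ can be declared \emph{faulty}, and their inputs \emph{exposed}, in such a way that:

1) every check which is not faulty is decoded correctly;

2) there is a $\sigma$-algebra $\mathcal F$, containing $Y_{0:s_K}$ and the set of faulty checks, given which the data and gauge bits of rounds $1,\ldots,K$ are uniformly distributed subject to fixed values of the exposed bits and of the checks which are not faulty;

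3) there is an event $\mathcal E\in\mathcal F_0$ with $\Pb(\mathcal E^c)\le2K\exp(-2\epsilon^2q^2n_2)$ on which, given $\mathcal F_0$, any $i$ specified checks are all faulty with probability at most $\vartheta^i$, and any $i$ specified bits are all exposed with probability at most $\vartheta^i$.
\end{lem}

\begin{proof}
Take $\epsilon\le\epsilon_0$. Let $\mathcal F_1$ be generated by $\mathcal F_0$ and the random orderings, so that it determines the roles. The orderings are independent of all records and marks, so part 2) of lemma \ref{lem:clean} also holds given $\mathcal F_1$.

Declare a check faulty if any of its input or mask slots is not clean. Now condition on $\mathcal F_1$ and on the records of all data and gauge slots. Different checks use different masks and noise, so their observations are conditionally independent. For each check not yet declared faulty, lemma \ref{lem:parity} shows that its observation has a conditional density $f\ge(1-\theta)\nu_\varpi$, where $\varpi$ is the value of the check. Declare it faulty with probability $1-(1-\theta)\nu_\varpi/f$, evaluated at the observation.

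Given $\mathcal F_1$, these additional faults occur independently with probability $\theta$, and independently of the data and gauge records. If a check is not faulty, its observation has law $\nu_\varpi$. This proves 1).

Let $\mathcal F$ be generated by $\mathcal F_1$, the set of faulty checks, the records of the exposed slots and all the check observations. Given only $\mathcal F_1$ and the set of faulty checks, the unexposed slots are clean, and their bits are uniform, independent, and independent of the exposed records. The law of a faulty observation depends only on exposed records. The law of any other observation depends only on the value of its check, and that observation determines the value. Bayes' formula now gives 2).

Let $\mathcal E$ be the event that each of the first $K$ rounds has at least $qn_2/2$ clean slots and at most $4\epsilon qn_2$ accepted slots which are not clean. The bound on $\Pb(\mathcal E^c)$ follows from part 1) of lemma \ref{lem:clean} and Hoeffding's inequality. On $\mathcal E$, roles are filled by sampling without replacement from the accepted slots, independently between rounds, and at most a fraction $8\epsilon$ of the accepted slots are not clean. So any $i$ specified roles all receive slots which are not clean with probability at most $(8\epsilon)^i$.

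Among any $i$ checks there are at least $i/w_*$ with pairwise disjoint inputs. Summing over the possible causes of each fault, all of these are faulty with probability at most $\vartheta_1^i$, where
\[
\vartheta_1\coloneqq\{\theta+8\epsilon(w+2+M)\}^{1/w_*}.
\]
Similarly, among any $i$ bits there are at least $i/w_*$ no two of which enter the same check. Choosing a faulty check for each, all of these are exposed with probability at most $\{(w+2)\vartheta_1\}^{i/w_*}$. To obtain 3), take $\theta$ small, which fixes $M$, and then take $\epsilon$ small.
\end{proof}

\subsection{Storing information in the conditional law}\label{sec:store}

Let $(\mathsf C,\mathsf C')$ be either $(\sA,\sB)$ or $(\sB,\sA)$. Consider finitely supported sequences of binary vectors $(a_j,b_j)_{j\in\mathbb Z}$ which solve
\begin{equation}
\mathsf Ca_j+b_j+b_{j-1}=0,\qquad\forall j.\label{eq:closed}
\end{equation}
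The \emph{$\mathsf C$-graph} has a vertex for each coordinate of each $a_j$ and $b_j$. Two vertices are adjacent if they occur in the same scalar equation of (\ref{eq:closed}). Its degrees are at most $w_*$.

\begin{lem}\label{lem:cluster}
The restriction of a solution of (\ref{eq:closed}) to a connected component of its support is again a solution. If every component has fewer than $\delta n$ vertices, then $\sum_ja_j\in\row\mathsf C'$.
\end{lem}

\begin{proof}
Each scalar equation meets at most one component, which gives the first claim. For a single component, summing (\ref{eq:closed}) over $j$ shows that $\sum_ja_j\in\ker\mathsf C$. This vector has weight less than $\delta n$, so it lies in $\row\mathsf C'$ by lemma \ref{lem:codes}. Now sum over the components.
\end{proof}

Identify the checks $\chi_j,\sigma_j$ with the vertices $a_j,b_j$ of the $\sA$-graph. Identify the bits $\xi_j,\gamma_{j+1}$ with the vertices $a_j,b_j$ of the $\sB$-graph. In both cases we use only rounds up to $K$, so there are at most $(w+1)Kn$ vertices. Define two events:
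\begin{itemize}
\item $\mathcal B_1$: some connected set of at least $\delta n$ checks has at least half of its members faulty;
\item $\mathcal B_2$: some connected set of at least $\delta n$ bits is entirely exposed.
\end{itemize}

Choose $\vartheta$ such that $2ew_*\sqrt\vartheta\le1/2$. This fixes in turn $\theta$, $M$, $\Gamma$, $\epsilon$, the objects of proposition \ref{prop:bit}, $\Lambda$ and $h$. None of them depends on $N$. Let $n$ be the largest length in lemma \ref{lem:codes} for which $\Lambda n_2n_0\le N$. Then $n/N$ is bounded below for large $N$.

In a graph with degrees at most $w_*$, a given vertex lies in at most $(ew_*)^i$ connected sets of size $i$. So part 3) of lemma \ref{lem:faults} gives, for $l=1,2$,
\[
\Pb(\mathcal B_l)\le\Pb(\mathcal E^c)+(w+1)Kn\sum_{i\ge\delta n}(2ew_*\sqrt\vartheta)^i.
\]
Hence there is $c_1>0$ such that, for all large $N$,
\begin{equation}
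\Pb(\mathcal B_1),\ \Pb(\mathcal B_2),\ 2^{-\delta n}\ \le\ e^{-c_1N},\qquad\forall\,2\le K\le e^{c_1N}.\label{eq:bad}
\end{equation}

We now define a test, which is a function of $Y_{0:s_K}$ and two vectors $\xi,\xi'\in\{0,1\}^n$. Replace the end syndromes by $\hat\sigma_1\coloneqq\sA\xi$ and $\hat\sigma_K\coloneqq\sA\xi'$. Let $(\hat e_j)_{j=2}^K$, $(\hat f_j)_{j=2}^{K-1}$ be a solution of minimum total weight, with ties broken by a fixed rule, of
\begin{equation}
\sA\hat e_j+\hat f_j+\hat f_{j-1}=\sA\hat\chi_j+\hat\sigma_j+\hat\sigma_{j-1},\qquad2\le j\le K,\label{eq:decode}
\end{equation}
where $\hat f_1=\hat f_K=0$. The pair $(\xi,\xi')$ \emph{passes} if a solution exists and
\begin{equation}
\xi+\xi'+\sum_{j=2}^K(\hat\chi_j+\hat e_j)\in\row\sB.\label{eq:test}
\end{equation}

\begin{lem}\label{lem:reliable}
Outside $\mathcal B_1$, the pair $(\xi_1,\xi_K)$ passes.
\end{lem}

\begin{proof}
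Let $e_j\coloneqq\hat\chi_j+\chi_j$ and $f_j\coloneqq\hat\sigma_j+\sA\xi_j$, so that $f_1=f_K=0$. These errors are supported on faulty checks. By (\ref{eq:checks}) and $\sA\sB^T=0$, the pair $(e,f)$ solves (\ref{eq:decode}). So $(e+\hat e,f+\hat f)$, extended by zero, solves (\ref{eq:closed}) with $\mathsf C=\sA$.

Adding one component of this solution to $(\hat e,\hat f)$ gives another solution of (\ref{eq:decode}), which cannot have smaller weight. Therefore at least half of each component lies in the support of $(e,f)$. Outside $\mathcal B_1$ every component thus has fewer than $\delta n$ vertices, and lemma \ref{lem:cluster} gives $\sum_j(e_j+\hat e_j)\in\row\sB$. Finally $\xi_1+\xi_K+\sum_j\chi_j\in\row\sB$ by (\ref{eq:checks}). Adding these two relations gives (\ref{eq:test}).
\end{proof}

\begin{lem}\label{lem:secret}
If $\xi'$ is conditionally independent of all other variables given $Y_{0:s_K}$, then $(\xi_1,\xi')$ passes with probability at most $2^{-\delta n}+\Pb(\mathcal B_2)$.
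\end{lem}

\begin{proof}
Work on the complement of $\mathcal B_2$, which belongs to $\mathcal F$. Fix $z\in\ker\sA$. For any binary vectors $\psi_1,\ldots,\psi_K$, adding $z+\sB^T\psi_j$ to each $\xi_j$ and $\psi_j+\psi_{j-1}$ to each $\gamma_j$ leaves every check (\ref{eq:checks}) unchanged. It also leaves $\sA\xi_1$ unchanged. We claim that $\psi$ can be chosen so that no exposed bit changes.

This is a linear system for $\psi$. It requires $\sB^T\psi_j=z$ at the exposed coordinates of $\xi_j$, and $\psi_j+\psi_{j+1}=0$ at the exposed coordinates of $\gamma_{j+1}$. Such a system is solvable provided that every combination of the equations whose left side vanishes also has vanishing right side. Take a combination with coefficients $a_j$ and $b_j$ for the two kinds of equation, supported on exposed bits. Its left side vanishes exactly when (\ref{eq:closed}) holds with $\mathsf C=\sB$, and its right side is $z^T\sum_ja_j$. Outside $\mathcal B_2$, lemma \ref{lem:cluster} gives $\sum_ja_j\in\row\sA$, so the right side is zero. This proves the claim.

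By part 2) of lemma \ref{lem:faults}, each such change preserves the conditional law of the bits given $\mathcal F$. It adds $z$ to the coset $\xi_1+\row\sB$. So given $\mathcal F$ and $\sA\xi_1$, this coset is uniformly distributed over at least $2^{\delta n}$ values. The vectors $\hat e_j$ depend on $\xi_1$ only through $\sA\xi_1$. Hence, given also $\xi'$, at most one of these values satisfies (\ref{eq:test}).
\end{proof}

\begin{proof}[Proof of part 2) of theorem \ref{thm:main}]
Let $s\coloneqq s_1$ and $k\coloneqq(K-1)\tau$, so that $s+k=s_K$. Let $\mathbb P$ be the law of $(X_s,X_{s+k},Y_{0:s+k})$. Let $\mathbb P'$ be the law in which $X_{s+k}$ is replaced by a draw from $\pi_{s+k}$, made independently given the observations. Then
\[
I_{s,k}=D(\mathbb P\|\mathbb P'),\qquad\beta_{s,k}=\|\mathbb P-\mathbb P'\|_{\mathrm{tv}}.
\]
Bits are defined by first readings. So, given the observations, $\xi_1$ is a function of $X_s$ and $\xi_K$ is a function of $X_{s+k}$, and passing the test is an event in the space on which $\mathbb P$ and $\mathbb P'$ are defined.

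By lemmas \ref{lem:reliable} and \ref{lem:secret} and (\ref{eq:bad}), for $2\le K\le e^{c_1N}$ this event has probability at least $1-e^{-c_1N}$ under $\mathbb P$ and at most $2e^{-c_1N}$ under $\mathbb P'$. Thus $\beta_{s,k}\ge1-3e^{-c_1N}$, and by the data processing inequality
\[
I_{s,k}\ge(1-e^{-c_1N})(c_1N-\log2)-\log2.
\]
The bound on $I_{s,k}$ extends to all smaller $k$ by (\ref{eq:mono}). The theorem follows on taking $c$ small enough.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:w}]
By joint convexity of relative entropy and assumption \ref{a:kl}, $D(\nu P\|\nu'P)\le\frac L2W_2^2(\nu,\nu')$. With (\ref{eq:mono}) this gives
\[
\E\,W_2^2(\pi_{s,k}(X_s,\cdot),\pi_{s+k})\ge2cN/L,\qquad k+1\le e^{cN}.
\]
Let $X_s'$ be a conditionally independent copy of $X_s$ given $Y_{0:s+k}$. Since $\pi_{s+k}$ is the conditional mean of $\pi_{s,k}(X_s',\cdot)$ and $W_2^2$ is convex in each argument, the same lower bound holds for $\E\,W_2^2(\pi_{s,k}(X_s,\cdot),\pi_{s,k}(X_s',\cdot))$. On the other hand $\E\|X_s-X_s'\|^2\le2Nv$. So there is a realization for which
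\[
W_2^2(\pi_{s,k}(X_s,\cdot),\pi_{s,k}(X_s',\cdot))>\frac c{2Lv}\|X_s-X_s'\|^2.
\]
Its data determine the required matrices.
\end{proof}

\subsection{Discussion of theorem \ref{thm:main}}

\subsubsection{The scope of the dichotomy}

Some condition such as assumption \ref{a:corr} is needed, since a signal which is independent over time has no memory whatever its law. The assumption holds whenever the autocovariance is nonzero at infinitely many lags. Assumption \ref{a:kl} is not used in the proof of part 2).

The design in part 2) depends on past data, because the observer must know which slots have been accepted. For statements which are to hold for every data sequence, as in \cite{Whiteley}, this is no restriction, by corollary \ref{cor:w}. For data generated by the model, we do not know whether a design fixed in advance can produce long memory for every chain in case 2). The constant $c$ given by the proof may be extremely small when $\zeta$ is close to log-concave. We make no claim that the linear bound on $T_N$ in part 1) is optimal.

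\subsubsection{Examples}

\subsubsection*{Autoregressions with Gaussian noise}

Let $\zeta_{k+1}=b(\zeta_k)+\varsigma Z_{k+1}$, where $\varsigma>0$, the $Z_k$ are independent standard normal, and $b$ is a strict contraction whose range has nonempty interior. For $d=1$ the last condition says only that $b$ is not constant. Assumptions \ref{a:reg} and \ref{a:kl} hold with $L=\varsigma^{-2}$.

To check assumption \ref{a:corr}, let $f$ be Lipschitz and suppose that $x\mapsto\E f(b(x)+\varsigma Z_1)$ is constant. The Gaussian convolution of $f$ is then constant on an open set, and hence everywhere by analyticity, so $f$ is constant. By induction $x\mapsto\E[\zeta_r|\zeta_0=x]$ is nonconstant for every $r$.

If $\zeta$ is log-concave, then $x\mapsto\|z-b(x)\|^2/(2\varsigma^2)-\log\mu(x)$ is convex for every $z$. The midpoint inequality for this function is affine in $z$, so its slope in $z$ must vanish, and this forces $b$ to be affine. Conversely, if $b$ is affine then $\zeta$ is Gaussian and part 2) of theorem \ref{thm:lc} below applies. Thus
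\[
T_N=O(\log N)\quad\text{if $b$ is affine},\qquad T_N\ge e^{cN}\ \text{for large $N$}\quad\text{otherwise}.
\]
The second case includes $b(x)=x/2+\alpha\sin x$ for every $0<|\alpha|<1/2$.

\subsubsection*{Linear autoregressions with non-Gaussian noise}

Let $d=1$ and $\zeta_{k+1}=a\zeta_k+\varepsilon_{k+1}$ with $0<|a|<1$. Suppose that the noise has finite variance and a bounded positive density $\phi$ for which $(\log\phi)''$ is bounded. Taylor's theorem gives assumption \ref{a:kl}, and the other assumptions are immediate. If $\phi$ is log-concave, then so is the law of $\sum_ja^j\varepsilon_j$, and hence so is $\zeta$. The converse follows by conditioning on $\zeta_0$. So $T_N$ is at most linear for logistic noise, and at least exponential for Student noise with more than two degrees of freedom.

\subsubsection*{Scalar Langevin diffusions}

Let $\zeta$ be the stationary solution of $\mathrm dx_t=-U'(x_t)\mathrm dt+\sqrt2\,\mathrm dB_t$ sampled at intervals $\Delta$, where $U$ is smooth and $U''$ is bounded above and bounded away from zero. Assumptions \ref{a:reg} and \ref{a:kl} are standard in this case, see \cite{DM10,AC23}. Assumption \ref{a:corr} holds because the conditional mean is strictly increasing in the starting point. By Girsanov's theorem and It\^o's formula, the law of the path on $[0,T]$ has density proportional to
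\begin{equation}
\exp\Big\{-\tfrac12U(x_0)-\tfrac12U(x_T)-\int_0^TV(x_t)\,\mathrm dt\Big\},\qquad V\coloneqq\tfrac14(U')^2-\tfrac12U'',\label{eq:girsanov}
\end{equation}
with respect to $\sqrt2B$ started from Lebesgue measure.

If $V$ is convex, approximating the integral by Riemann sums and taking marginals shows that $\zeta$ is log-concave for every $\Delta$. The factor $\exp(-U(x_T)/2)$ then supplies the hypothesis of part 2) of theorem \ref{thm:lc}, so $T_N=O(\log N)$.

Conversely, suppose that $\zeta$ is log-concave along a sequence $\Delta\to0$. By continuity of paths, $x\mapsto\Pb(\sup_{t\le T}|x_t-x|\le\epsilon)$ is a pointwise limit of log-concave functions. Divide it by the reference measure of the same event, which does not depend on $x$, and let $\epsilon\to0$. By (\ref{eq:girsanov}), $U+TV$ is convex for every $T$, so $V$ is convex. Hence if $V$ is not convex, the memory time is at least exponential for all small enough $\Delta$.

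Convexity of a potential of the type used in \cite{Stannat} is therefore the exact condition here, and strong convexity of $U$ is no substitute. For example, $V$ is not convex when $U(x)=x^2/2+\alpha\cos x$ with $0<|\alpha|<1$.

\section{Log-concave signals without independence or ergodicity}\label{sec:lc}

We now return to a general chain $X$ on $\R^p$, not necessarily stationary, with finite second moments. Denote the mean square error of the filter by
\[
\mathcal V_j\coloneqq\E\,\|X_j-\E[X_j|Y_{0:j}]\|^2.
\]

\begin{thm}\label{thm:lc}
Suppose that $D(P(x,\cdot)\|P(x',\cdot))\le\frac L2\|x-x'\|^2$ for all $x,x'$, that $(X_0,\ldots,X_j)$ has a log-concave density for every $j$, and that the observation model is log-concave. Let $s\ge0$ and $k\ge1$.

1) We have
\[
I_{s,k}\le\frac{4L}{k(k+1)}\sum_{i=0}^{k-1}\mathcal V_{s+i}.
\]

2) If, for some $\kappa>0$ and every $j$, the density of $(X_0,\ldots,X_j)$ remains log-concave after multiplication by $\exp(\kappa\|x_j\|^2/2)$, then
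\[
I_{s,k}\le L\,\mathcal V_s\Big(\frac L{L+\kappa}\Big)^{k-1}.
\]
\end{thm}

Unlike the bounds of \cite{Whiteley}, these are averages over the data. On the other hand they need neither Gaussian noise nor affine dynamics, and part 1) needs no strong convexity. It shows that the filter forgets whenever $\mathcal V_j=o(j)$. The proof rests on the following one-step estimate.

\begin{lem}\label{lem:shift}
Let $P$ be as in theorem \ref{thm:lc}, and let $\nu,\pi$ have finite second moments. Suppose that $e^{\kappa\|x\|^2/2}\pi(x)$ is log-concave for some $\kappa\ge0$. Then for $t\in(0,1]$,
\[
D(\nu P\|\pi P)\le(1-t)D(\nu\|\pi)+\tfrac12\{Lt^2-\kappa t(1-t)\}W_2^2(\nu,\pi),
\]
where the first term on the right is omitted when $t=1$.
\end{lem}

\begin{proof}
Let $(\xi,\xi')$ be an optimal coupling of $\nu$ and $\pi$, and let $\nu_t$ be the law of $\xi_t\coloneqq(1-t)\xi+t\xi'$. Given $(\xi,\xi')$, draw $\xi^+$ from $P(\xi,\cdot)$. Compare the law of $(\xi_t,\xi^+)$ with $\pi(\mathrm dx)P(x,\mathrm dz)$. Data processing, the chain rule and convexity give
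\[
D(\nu P\|\pi P)\le D(\nu_t\|\pi)+\E\,D(P(\xi,\cdot)\|P(\xi_t,\cdot))\le D(\nu_t\|\pi)+\tfrac L2t^2W_2^2(\nu,\pi).
\]
Displacement convexity of relative entropy \cite{McCann97}, \cite[Sec. 9.3--9.4]{AGS08} states that
\[
D(\nu_t\|\pi)\le(1-t)D(\nu\|\pi)-\tfrac\kappa2t(1-t)W_2^2(\nu,\pi),
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lc}]
The filter $\pi_j$ is a marginal of the product of the path density and the likelihoods. It therefore satisfies the hypothesis of lemma \ref{lem:shift}, with $\kappa=0$ in case 1). Coupling $X_{s+k}$ with a conditionally independent draw from $\pi_{s+k}$ gives
\[
\E\,W_2^2(\pi_{s,k}(X_s,\cdot),\pi_{s+k})\le2\mathcal V_{s+k}.
\]
So (\ref{eq:mono}) and lemma \ref{lem:shift} yield $I_{s,1}\le L\mathcal V_s$ and
\[
I_{s,k+1}\le(1-t)I_{s,k}+Lt^2\mathcal V_{s+k},\qquad k\ge1,\ t\in(0,1].
\]
With $t=2/(k+2)$ this implies
\[
(k+1)(k+2)I_{s,k+1}\le k(k+1)I_{s,k}+4L\mathcal V_{s+k},
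\]
and summing proves 1). For 2), take $t=\kappa/(L+\kappa)$ in lemma \ref{lem:shift}. The coefficient of $W_2^2$ then vanishes, and $I_{s,k+1}\le\frac L{L+\kappa}I_{s,k}$.
\end{proof}

\subsection*{Example: stochastic volatility with a random walk signal}

Let $X$ be a Gaussian random walk in $\R^p$ with increment covariance $\varsigma^2I$ and a nondegenerate Gaussian initial law. Let $Y_k^{(i)}=\exp(X_k^{(i)}/2)Z_k^{(i)}$, with independent standard normal $Z_k^{(i)}$. The signal is not ergodic and the likelihoods are not strongly log-concave, so the bound of \cite{Whiteley} gives no decay. Here $L=\varsigma^{-2}$. The statistic $\log(Y_k^{(i)})^2$ equals $X_k^{(i)}$ plus independent noise of variance $\pi^2/2$, so $\mathcal V_j\le p\pi^2/2$. Theorem \ref{thm:lc} gives the dimension-free estimate
\[
\frac{I_{s,k}}p\le\frac{2\pi^2}{\varsigma^2(k+1)},\qquad\forall s\ge0,\ k\ge1.
\]

\end{document}
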